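\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.25in]{geometry}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Lex}{\mathcal{L}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\w}{\omega}
\newcommand{\df}[1]{\textit{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\title{A Dichotomy for the Core of\\ Discrete Exchange Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which restrictions on preferences guarantee a nonempty weak core in an exchange economy with indivisible goods and no money. Shapley and Scarf gave two proofs for the housing market, one by top trading cycles and one by Scarf's theorem. We show that, under two mild conditions, these arguments cover every domain on which existence holds. Take any domain of preferences that is closed under renaming objects, in which some preference strictly ranks three objects, and in which one object never ties exactly with two. The domain guarantees a nonempty core if and only if all its preferences are conditionally lexicographic, or all have upper contour sets given by matroids. On every other such domain it is NP-hard to decide whether the core is nonempty. Both classes remain maximal when arbitrary ties are allowed.
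\end{abstract}

\section{Introduction}

When indivisible goods are traded for money, we know where existence results end. Gross substitutes is sufficient for the existence of equilibrium, and no larger class of valuations will do \citep{kelso1982,gul1999}. The converse is as useful as the existence theorem. It tells a market designer which preferences can safely be admitted, and it tells a theorist which generalizations are not worth attempting.

For barter there has been no result of this kind. \citet{shapley1974} proved that the core is nonempty when each agent owns one house and wants one house. With several objects per agent, the literature consists of sufficient conditions on one side and of examples with an empty core on the other. The sufficient conditions look unrelated, and even opposed. Some ask that an agent care about one object more than about all the lesser ones together. Others ask that she treat all acceptable objects alike. Nothing in these results says whether they can be combined, or how many more are waiting to be found.

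The question is basic, because the exchange economy is the simplest model of voluntary trade, and an empty core means that every outcome is open to a profitable secession. It also arises in practice whenever shifts, course seats or organs are reallocated without payments. This paper answers it by classifying preference domains.

\subsection{Overview of results}

Shapley and Scarf proved their theorem twice, and each proof extends to a class of preferences over bundles. Gale's top trading cycles (TTC) algorithm works for \df{lexicographic} preferences, in a broad sense: whatever the agent holds and whatever is on offer, some object on offer is at least as good as all the others together. Scarf's balancedness theorem works for \df{matroidal} preferences: one object can never stand in for two that are both needed. The second class includes the dichotomous preferences of \citet{echenique2024}. These two existence results are essentially known, and we give short proofs.

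Our main result, Theorem~\ref{thm:main}, is the converse. A domain guarantees a nonempty core \emph{if and only if it lies within one of the two classes}. In particular the classes cannot be mixed. The theorem has two hypotheses. Some preference in the domain must strictly rank three objects, as in any housing market with three houses. And no preference may have a certain exact tie between one object and two, a condition that holds for all strict preferences and all matroidal ones. For strict and strictly monotone preferences both hypotheses can be dropped, and the answer is that the core is guaranteed only on the lexicographic domain (Corollary~\ref{cor:strict}).

Theorem~\ref{thm:max} allows arbitrary ties. It shows that adding any one preference, with its renamings, to either class produces an economy with an empty core. Theorem~\ref{thm:hard} shows that the boundary in Theorem~\ref{thm:main} is also a computational one. On a given domain, either the core is always nonempty or it is NP-hard to tell whether it is.

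\subsection{Related Literature}

Our starting point is \citet{echenique2024}, who take up both of the techniques of Shapley and Scarf in general discrete economies. They prove that the weak core is nonempty in the house-car-boat model of \citet{moulin1995} when utilities are additively separable and dichotomous. They also extend TTC to strict and monotone preferences, where it delivers a weaker notion of stability. Our results show how far the first theorem can be pushed, and that in the second setting the core is out of reach on any domain that is not lexicographic. Economies with an empty core appear in their paper and in \citet{konishi2001}. Such examples concern particular preferences, whereas a classification has to build one out of whatever preferences a domain happens to contain.

On the side of Scarf's theorem, \citet{inoue2008} proves that the weak core is nonempty when upper contour sets are $M^\natural$-convex. Proposition~\ref{prop:scarf} is the version of that result for distinct objects. \citet{csaji2026} extend the theorem of Echenique et al.\ to binary assignment valuations, which are matroidal. On the side of TTC, \citet{fujita2018} find a core allocation under conditionally lexicographic preferences, and \citet{sikdar2017,sikdar2019} do so in markets with several types of objects. The algorithm in Proposition~\ref{prop:ttc} is that of Fujita et al., with indifferences allowed. \citet{coreno2024} show that the conditionally lexicographic domain is maximal for a different property, the equivalence of two notions of efficiency. We know of no earlier necessary condition of the kind proved here for the core.

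Our results are in the tradition of the converse theorems for markets with money \citep{gul1999,baldwin2019}. The form of the statement, and the method of building gadgets out of an arbitrary member of a class, follow the dichotomy theorem of \citet{schaefer1978} for satisfiability. The three-agent gadget that we call a bottleneck adapts the odd cycle in the roommate problem of \citet{gale1962}.

\section{Model}\label{sec:model}

Fix an infinite set $\Omega$ of potential objects. A \df{bundle} is a finite subset of $\Omega$. We write $B+a$ for $B\cup\{a\}$, $B-a$ for $B\setminus\{a\}$, and $a$ for $\{a\}$. A \df{utility} is a real function $v$ on bundles that is monotone ($B\subseteq B'$ implies $v(B)\le v(B')$) and depends on only finitely many objects. These objects form its \df{support}, and we say that the agent \df{values} them.\footnote{Monotonicity is not a restriction, since allocations may leave objects unassigned. Replacing $v(B)$ by $\max_{B'\subseteq B}v(B')$ does not affect whether the core is empty. Only the ordinal content of $v$ matters.}

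An \df{economy} consists of a finite set $O\subset\Omega$ of objects, a finite set $A$ of agents, and a utility $v_i$ and a nonempty endowment $\w_i$ for each $i\in A$. The endowments partition $O$. Agent $i$ \df{owns} the objects in $\w_i$. For a nonempty $S\subseteq A$, an \df{$S$-allocation} is a family $(Y_i)_{i\in S}$ of disjoint subsets of $\w(S)=\bigcup_{i\in S}\w_i$. An \df{allocation} is an $A$-allocation. At an allocation $X$, agent $i$ \df{holds} the objects in $X_i$. The coalition $S$ \df{blocks} $X$ if some $S$-allocation $Y$ has $v_i(Y_i)>v_i(X_i)$ for all $i\in S$. The \df{core} is the set of allocations that no coalition blocks; this is often called the weak core. A core allocation is \df{individually rational}: $v_i(X_i)\ge v_i(\w_i)$ for all $i$.

A \df{domain} is a set $\D$ of utilities that is closed under renaming objects, that is, under permutations of $\Omega$. A \df{$\D$-economy} is an economy in which all utilities belong to $\D$. The objects, the agents and the endowments are unrestricted. We say that $\D$ \df{guarantees the core} if every $\D$-economy has a nonempty core.

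A utility $v$ is \df{lexicographic} if, for all disjoint bundles $C$ and $R$ with $R\neq\emptyset$, there is $g\in R$ such that
\begin{equation}\tag{L}\label{eq:L}
v(C+g)\ \ge\ v(C\cup R-g).
\end{equation}
We then call $g$ \df{dominant} for $(C,R)$. The dominant object may depend on what the agent already holds, so the definition covers conditionally lexicographic preferences.

A utility $v$ is \df{matroidal} if, for every bundle $C$ and all distinct $z,e,e'\notin C$,
\begin{equation}\tag{M}\label{eq:M}
\min\{v(C+z),\,v(C+e+e')\}\ \le\ \max\{v(C+e),\,v(C+e')\}.
\end{equation}
In words, if a utility level can be reached by adding $z$, and also by adding $e$ and $e'$, then one of $e$ and $e'$ is enough to reach it. Write $\Lex$ and $\Mat$ for the domains of lexicographic and of matroidal utilities. The next lemma explains the second name.

\begin{lemma}\label{lem:matroid}
A utility $v$ is matroidal if and only if, for every bundle $O$ and every $t\le v(O)$, the family $\{B\subseteq O: v(B)\ge t\}$ consists of the spanning sets of a matroid on $O$.
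\end{lemma}

\begin{proof}
By duality, the family has this form if and only if $\mathcal{I}=\{I\subseteq O: v(O\setminus I)\ge t\}$ consists of the independent sets of a matroid. Now $\mathcal{I}$ is nonempty and closed under subsets. Such a family is a matroid if and only if, whenever $I,J\in\mathcal{I}$ with $I\setminus J=\{z\}$ and $J\setminus I=\{e,e'\}$, we have $I+e\in\mathcal{I}$ or $I+e'\in\mathcal{I}$ \citep[Theorem 39.1]{schrijver2003}. With $C=O\setminus(I\cup J)$, this says that $v(C+e+e')\ge t$ and $v(C+z)\ge t$ imply $v(C+e')\ge t$ or $v(C+e)\ge t$. Letting $O$ and $t$ vary gives \eqref{eq:M}.
\end{proof}

The \df{unit-demand} utilities of the housing market, $v(B)=\max_{o\in B}w_o$ with $w\geq0$ and $v(\emptyset)=0$, belong to both classes. The additive utility with weights $4,2,1$ is lexicographic but not matroidal. A \df{counting} utility, $v(B)=|B\cap G|$, is matroidal, and it is not lexicographic when $|G|\ge3$. More generally, every matroid rank function is matroidal, since its upper contour sets are the spanning sets of truncations. The dichotomous utilities of \citet{echenique2024} are rank functions of partition matroids. Finally, call $v$ \df{Leontief} if $v=\min_c u_c$ for one or more unit-demand utilities $u_c$ with disjoint supports. Its upper contour sets ask for one object from each of several disjoint sets, so it is matroidal too.

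Our example shows that a single matroidal agent can empty the core of a lexicographic economy.

\begin{example}[The two classes do not mix]\label{ex:mix}
Agent $q$ owns $z$ and counts the objects $m_1,n_1,m_2,n_2$. For each $j\in\{1,2\}$ there are four more agents, with the following additive utilities.
\begin{center}
\begin{tabular}{l|cccc}
 & $P_j$ & $M_j$ & $N_j$ & $F_j$\\\hline
endowment & $e_j,e_j'$ & $m_j$ & $n_j$ & $f_j$\\\hline
weight $4$ & $z$ & $e_j$ & $f_j$ & $m_j$\\
weight $2$ & $e_j$ & $f_j$ & $e_j'$ & $n_j$\\
weight $1$ & $e_j'$ & $m_j$ & $n_j$ & $f_j$
\end{tabular}
\end{center}
Suppose that $X$ is in the core. Agent $q$ cannot hold both $m_j$ and $n_j$. If she did, $F_j$ would hold $f_j$, and $N_j$ and $F_j$ would block by exchanging endowments.

One of $P_1$ and $P_2$, say $P_2$, does not hold $z$, and so holds $e_2$ and $e_2'$. Then $M_2$, $N_2$ and $F_2$ hold one each of $m_2,n_2,f_2$. Agent $N_2$ does not hold $f_2$, or else $M_2$ and $F_2$ would block. Hence $q$ has utility at most one, and $\{q,P_2,M_2,N_2\}$ blocks: give $z$ to $P_2$, $e_2$ to $M_2$, $e_2'$ to $N_2$, and both $m_2$ and $n_2$ to $q$. The core is empty.
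\end{example}

Two conditions enter our main theorem. A domain is \df{rich} if it contains a utility $v$ such that
\[
v(C+a)>v(C+b)>v(C+c)>v(C)
\]
for some bundle $C$ and objects $a,b,c$. A utility $v$ is \df{regular} if there are no bundle $C$ and distinct $z,e,e'\notin C$ with
\[
v(C+z)=v(C+e+e')>\max\{v(C+e),v(C+e')\}.
\]
Matroidal utilities are regular. So are strict preferences, even in the weak sense that no two distinct irredundant bundles have the same utility, where a bundle is irredundant if all its proper subsets are strictly worse. Indeed, discarding redundant objects from the two tied bundles would leave one bundle with $e$ and one without.

\section{Domains with a nonempty core}\label{sec:main}

We first review why each of the two classes guarantees the core, and then turn to the converse.

\subsection{Scarf's theorem}

For a coalition $S$, let $V(S)$ be the set of $u\in\mathbf{R}^A$ for which some $S$-allocation $Y$ has $v_i(Y_i)\ge u_i$ for all $i\in S$. A collection $\mathcal{S}$ of coalitions is \df{balanced} if there are weights $\delta_S\ge0$ with $\sum_{S\in\mathcal{S}:\,i\in S}\delta_S=1$ for every $i$. By the theorem of \citet{scarf1967}, the core is nonempty if $\bigcap_{S\in\mathcal{S}}V(S)\subseteq V(A)$ for every balanced $\mathcal{S}$.

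\begin{proposition}[\citealp{inoue2008}]\label{prop:scarf}
The domain $\Mat$ guarantees the core.
\end{proposition}

\begin{proof}
Let $\mathcal{S}$ be balanced, and let $u\in V(S)$ for each $S\in\mathcal{S}$, as witnessed by the $S$-allocation $Y^S$. By Lemma~\ref{lem:matroid}, $\{B\subseteq O:v_i(B)\ge u_i\}$ consists of the spanning sets of a matroid, with rank function $r_i$ say. We need disjoint bases of these matroids. By the base packing theorem of \citet{edmonds1965}, they exist if and only if $\sum_i\,[r_i(O)-r_i(O\setminus Z)]\le|Z|$ for all $Z\subseteq O$. A spanning set of the $i$th matroid has at least $r_i(O)-r_i(O\setminus Z)$ elements in $Z$. Hence
\[
\sum_i\,[r_i(O)-r_i(O\setminus Z)]\le\sum_{S\in\mathcal{S}}\delta_S\sum_{i\in S}|Y^S_i\cap Z|\le\sum_{S\in\mathcal{S}}\delta_S\,|\w(S)\cap Z|=|Z|.
\]
Thus $u\in V(A)$, and Scarf's theorem applies.
\end{proof}

\subsection{Gale's TTC algorithm}

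\begin{proposition}[after \citealp{fujita2018}]\label{prop:ttc}
The domain $\Lex$ guarantees the core.
\end{proposition}

\begin{proof}
Let $R$ be the set of objects not yet assigned, and $H_i$ the set assigned to $i$ so far. Initially $R=O$. In each round, every object in $R$ points to its owner, and every agent $i$ who owns an object in $R$ points to an object that is dominant for $(H_i,R)$. Choose a cycle, and assign to each agent on it the object to which she points. Stop when $R=\emptyset$, and call the result $X$.

Suppose that $S$ blocks $X$ with $Y$. We claim that $H_i\subseteq Y_i\subseteq H_i\cup R$ for all $i\in S$ throughout. This is true initially. Suppose that it holds before some round, and that $i\in S$ is on the chosen cycle and points to $g$. If $g\notin Y_i$, then
\[
v_i(Y_i)\le v_i(H_i\cup R-g)\le v_i(H_i+g)\le v_i(X_i),
\]
which is impossible. So $g\in Y_i$, and the owner of $g$ belongs to $S$. It follows that either the cycle avoids $S$, and removes no object of $\w(S)$, or it consists of members $i$ of $S$ who each receive an object of $Y_i$. In both cases the claim is preserved. At the end it gives $Y_i=X_i$ for all $i\in S$, a contradiction.
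\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:main}
A rich domain $\D$ of regular utilities guarantees the core if and only if $\D\subseteq\Lex$ or $\D\subseteq\Mat$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Before describing it, we draw three consequences. The first has no side conditions beyond strictness.

\begin{corollary}\label{cor:strict}
Suppose that each $v\in\D$ is injective on the subsets of its support. Then $\D$ guarantees the core if and only if $\D\subseteq\Lex$.
\end{corollary}

\begin{proof}
Such utilities are regular. If some $v\in\D$ is not lexicographic, then it values at least three objects, which we may label so that $v(a)>v(b)>v(c)>v(\emptyset)$. So $\D$ is rich. Also $v(b+c)>v(b)$, so \eqref{eq:M} fails with $(z,e,e')=(a,b,c)$. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:ttc}.
\end{proof}

Thus \emph{any} strict and strictly monotone preference that is not lexicographic gives an empty core in some economy where all agents have that same preference, up to the names of the objects.

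\begin{corollary}
Let $\D$ consist of additive utilities in which no positive weight is the sum of two others, and suppose that one of them has three distinct positive weights. Then $\D$ guarantees the core if and only if, in each of its utilities, the positive weights $w_1\ge\dots\ge w_k$ satisfy $w_j\ge w_{j+1}+\dots+w_k$ for all $j$.
\end{corollary}

\begin{proof}
The utilities are regular. Three distinct positive weights make $\D$ rich and violate \eqref{eq:M}. For an additive utility, \eqref{eq:L} is equivalent to the stated inequalities.
\end{proof}

Since the housing utilities form a rich domain and counting utilities need not be lexicographic, we also obtain the limit of the existence theorem of \citet{echenique2024}.

\begin{corollary}
A domain of regular utilities that contains the unit-demand and the dichotomous utilities guarantees the core if and only if it is contained in $\Mat$.
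\end{corollary}

\subsection{The necessity argument}

In Example~\ref{ex:mix}, the agents $M_j,N_j,F_j$ form a \df{bottleneck}. As long as they receive nothing from outside, a blocking coalition can buy both $m_j$ and $n_j$ from them. But a core allocation can never take both objects away, because the displaced agent $F_j$ would make a counteroffer. A bottleneck therefore promises more than it can deliver. It can be built in any rich domain, since the argument uses only the rankings of single objects.

A bottleneck alone does not empty the core, because delivering one of its two objects makes the promise disappear. This is where a failure of \eqref{eq:M} comes in. By regularity it takes one of two forms. If $v(C+e+e')>v(C+z)$, the agent will give up one object for two, and for no fewer. Placed after a bottleneck, she turns it into a device that promises one object and delivers none. This is enough to empty the core.

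If instead $v(C+z)>v(C+e+e')$, the agent will give up two objects for one, like $P_j$ in the example. Placed before a bottleneck, she turns it into a device that takes one object, promises two and delivers at most one. A tree of such devices promises any number of objects and still delivers at most one. A lexicographic agent is not troubled by this, as she can ask for a dominant object. An agent who violates \eqref{eq:L} is: whichever object is delivered to her, she prefers a promise of all the others.

\section{Maximality and complexity}

\subsection{Arbitrary ties}

Regularity is not needed to show that neither class can be enlarged.

\begin{theorem}\label{thm:max}
Let $\D$ be any domain.
\begin{enumerate}
\item[(a)] If $\D$ contains the additive utility with weights $4,2,1$, then it guarantees the core if and only if $\D\subseteq\Lex$.
\item[(b)] If $\D$ contains the counting and the Leontief utilities, then it guarantees the core if and only if $\D\subseteq\Mat$.
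\end{enumerate}
In particular, no domain that properly contains $\Lex$ or $\Mat$ guarantees the core.
\end{theorem}

The proof is in Appendix~\ref{app:max}. Part (b) needs a new construction, because an agent who is indifferent between $z$ and $e+e'$ gains nothing by trading one for the other. We let her own neither. Leontief agents offer her $e+e'$ through a wide bottleneck that never delivers, and it takes half of her large endowment to keep that offer from blocking. She can still sell the whole endowment for $z$. In effect she becomes an agent who gives up many objects for one.

\subsection{Deciding whether the core is empty}

One might hope that, outside the two classes, economies with an empty core could at least be recognized.

\begin{theorem}\label{thm:hard}
Let $\D$ be a rich domain of regular utilities that is contained in neither $\Lex$ nor $\Mat$. Then it is NP-hard to decide whether a $\D$-economy has a nonempty core. This holds even if all utilities are renamings of those in a fixed finite subset of $\D$.
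\end{theorem}

The proof is in Appendix~\ref{app:hard}.

\section{Conclusion}

The two proofs of Shapley and Scarf lead to two maximal domains, and among rich domains of regular utilities there is nothing outside them. A theory of stable barter for other preferences has to restrict endowments, or weaken the solution concept.

Some hypothesis is needed in Theorem~\ref{thm:main}. The utilities that take only two values guarantee the core: one can repeatedly remove a coalition that is able to satisfy all its members. This domain lies in neither class, and it is neither rich nor regular. We have not determined whether regularity can be dropped for rich domains in general; Theorem~\ref{thm:max} drops it in two cases. By Propositions~\ref{prop:merge} and~\ref{prop:split} below, a third rich domain could exist only if every violation of \eqref{eq:M} in it were an exact tie.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

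Sufficiency follows from Propositions~\ref{prop:scarf} and~\ref{prop:ttc}. We prove necessity.

\subsection{Minors}

Given a utility $v$ and disjoint bundles $C$ and $R$, the utility $B\mapsto v(C\cup(B\cap R))$ is a \df{minor} of $v$. A minor of $\D$ is a minor of one of its members. The next lemma lets us use minors freely.

\begin{lemma}\label{lem:minor}
For every economy whose utilities are minors of $\D$, there is a $\D$-economy whose core is nonempty if and only if the core of the first economy is.
\end{lemma}

\begin{proof}
Let agent $i$ have the minor defined by $v$, $C$ and $R$. Give her a renaming of $v$ in which $R$ is unchanged, $C$ becomes a set $C_i$ of new objects, and the rest of the support lies outside the economy. Add $C_i$ to her endowment. The sets $C_i$ are disjoint, and only $i$ values objects in $C_i$. Adding $C_i$ to the bundle of each $i\in S$ turns an old $S$-allocation into a new one with the same utilities. Deleting the new objects turns a new $S$-allocation into an old one with weakly higher utilities. So the two economies have the same sets $V(S)$, and these determine whether the core is empty.
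\end{proof}

A \df{ranker} with list $a\succ b\succ c$ is an agent who values only these objects and has $v(a)>v(b)>v(c)>v(\emptyset)$. We assume nothing about her utility for larger bundles, except monotonicity. The minors of a rich domain provide rankers, and also agents who value exactly one object or none.

Consider a utility that depends only on $z,e,e'$. It is a \df{split} utility if
\[
v(z)>v(e+e')>\max\{v(e),v(e')\},
\]
and a \df{merge} utility if
\[
v(e+e')>v(z)>\max\{v(e),v(e')\}.
\]
A regular utility that is not matroidal has a split or a merge utility as a minor. Theorem~\ref{thm:main} therefore follows from the next two results, neither of which assumes regularity.

\begin{proposition}\label{prop:merge}
A rich domain with a merge utility as a minor does not guarantee the core.
\end{proposition}

\begin{proposition}\label{prop:split}
A rich domain with a split utility as a minor does not guarantee the core, unless it is contained in $\Lex$.
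\end{proposition}

\subsection{Gates}

A \df{gate} is a group of agents of one of the following four kinds. Its \df{inputs} are owned by agents outside the gate, and its \df{outputs} are owned by agents inside it.
\begin{itemize}
\item An \df{OR gate} is one ranker who owns $c$ and has the list $a\succ b\succ c$. The inputs are $a,b$ and the output is $c$.
\item A \df{split gate} is one agent who owns $e,e'$ and has a split utility. The input is $z$ and the outputs are $e,e'$.
\item A \df{merge gate} is one agent who owns $z$ and has a merge utility. The inputs are $e,e'$ and the output is $z$.
\item A \df{bottleneck} consists of rankers $M,N,F$ who own $m,n,f$, respectively, and have the lists
\[
M:\ a\succ f\succ m,\qquad N:\ f\succ b\succ n,\qquad F:\ m\succ n\succ f.
\]
The inputs are $a,b$ and the outputs are $m,n$.
\end{itemize}
At a given allocation, a gate \df{holds} an object if one of its agents does. It \df{releases} an output if it does not hold it, and it is \df{idle} if it holds none of its inputs.

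\begin{lemma}\label{lem:gates}
The following hold at any core allocation of an economy that contains the gate in question.
\begin{enumerate}
\item[(i)] An idle gate releases no output.
\item[(ii)] If a gate is idle, the owners of its outputs can all be made strictly better off by consuming only its inputs. For an OR gate, either input suffices.
\item[(iii)] A merge gate that releases its output holds both inputs. A bottleneck releases at most one output.
\end{enumerate}
\end{lemma}

\begin{proof}
For the gates with one agent, all claims are immediate from individual rationality and the defining inequalities.

Consider an idle bottleneck. By individual rationality each of its three agents holds one of the objects $m,n,f$ on her list, so each holds exactly one. This proves (i). If $N$ held $f$, then $M$ would hold $m$ and $F$ would hold $n$, and $\{M,F\}$ would block by exchanging endowments. So $N$ holds $n$, and $M$ holds $f$ or $m$. Then $M$ is better off with $a$ and $N$ is better off with $b$, which proves (ii).

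Finally, suppose that a bottleneck releases both $m$ and $n$. Then $f$ is the only object that $F$ values and can hold, so she holds it. Agent $N$ holds at most $b$ from her list. Hence $\{N,F\}$ blocks by exchanging endowments. This proves (iii).
\end{proof}

We connect gates by letting an output of one be an input of another. An \df{OR tree} is a binary tree of OR gates, with two or more external inputs and one final output. Suppose that, at a core allocation, it holds none of its external inputs. By (i) and induction, all its gates are idle and its final output is not released. By (ii), any one external input can then be passed up the tree so that every agent on the path to the root is strictly better off and the final output is left over.

\subsection{Proof of Proposition~\ref{prop:merge}}

An agent $q$, the \df{customer}, owns two objects $a$ and $b$. Three bottlenecks all have $a$ and $b$ as inputs. The outputs of the $j$th bottleneck are the inputs of a merge gate with output $o_j$. The objects $o_1,o_2,o_3$ are the inputs of an OR tree, whose final output $o$ is the only object that $q$ values.

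Suppose that there is a core allocation. By (iii), no merge gate releases its output. So the OR tree is idle, and $q$ does not hold $o$. One of the three bottlenecks, say the $j$th, holds neither $a$ nor $b$. It is idle, and by (i) so is the merge gate that follows it.

Now let $q$ give $a$ and $b$ to the agents $M$ and $N$ of this bottleneck. They give their endowments to the merge gate, which passes $o_j$ up the OR tree, and $q$ receives $o$. Only objects owned by these agents are used, and by (ii) each of them is strictly better off. So the allocation is blocked, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:split}}

Suppose that the domain is not contained in $\Lex$. Then it has a minor $v$ that depends only on a nonempty bundle $R$ and satisfies
\begin{equation}\label{eq:nonlex}
v(g)<v(R-g)\qquad\text{for every }g\in R.
\end{equation}
Monotonicity rules out $|R|=1$, and $|R|=2$ is contradictory, so $|R|\ge3$. The customer $q$ has utility $v$ and owns one object $z\notin R$.

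A \df{node} is a split gate whose two outputs are the inputs of a bottleneck. It has one input, that of the split gate, and two outputs, those of the bottleneck. For each $j\in R$, build a binary tree of nodes, called \df{fan} $j$. The input of its root is $z$, and the input of every other node is an output of its parent. Choose the tree so that $|R|-1$ outputs remain, and call them \df{vouchers} $y_{j,g}$, for $g\in R-j$. For each $g\in R$, add an OR tree with inputs $y_{j,g}$, for $j\in R-g$, and final output $g$.

Suppose that there is a core allocation. If the split gate of a node does not hold the node's input, then by (i) every gate in that node and its descendants is idle. By (iii), every node releases at most one output. So by induction a fan releases at most one voucher, and it releases none unless its root holds $z$. Since at most one root holds $z$, at most one voucher is released in the whole economy.

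If the voucher $y_{j,g}$ is released, put $h=g$. Then $h\neq j$, and the root of fan $j$ holds $z$. If no voucher is released, let $h$ be the index of any fan whose root does not hold $z$. In both cases all gates of fan $h$ are idle, and so are the OR trees of all $g\in R-h$. Hence $q$ holds no object of $R-h$, and her utility is at most $v(h)$.

Now let $q$ give $z$ to the root of fan $h$. In each node of this fan, the split gate consumes the node's input and gives its endowment to $M$ and $N$, who pass on theirs. This leaves all the vouchers $y_{h,g}$, $g\in R-h$. Pass each of them up its OR tree, and give $R-h$ to $q$. Only objects owned by the participants are used. By (ii) and \eqref{eq:nonlex}, every participant is strictly better off, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:max}}\label{app:max}

Sufficiency again follows from Propositions~\ref{prop:scarf} and~\ref{prop:ttc}. The additive utility with weights $4,2,1$ makes a domain rich and is a split utility. So part (a) follows from Proposition~\ref{prop:split}.

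For part (b), suppose that $\D\not\subseteq\Mat$. Then $\D$ has a minor $v$ that depends only on three objects $z,e,e'$ and satisfies
\begin{equation}\label{eq:nonmat}
\min\{v(z),v(e+e')\}>\max\{v(e),v(e')\}.
\end{equation}
We build an economy with four \df{buyers} and five disjoint copies of a \df{market}. Each buyer owns one \df{ticket}. Each market contains the following agents, where $c$ ranges over $1,\dots,15$.
\begin{itemize}
\item A \df{gatekeeper} owns $z$. Her utility is $2$ if she holds a ticket, and otherwise it is $1$ if she holds $z$ and $0$ if she does not.
\item Agents $M$, $N$ and $F$ own all the objects $m_c$, $n_c$ and $f_c$, respectively. Their utilities are Leontief. In coordinate $c$, the unit-demand utility gives the values $3,2,1$ to the objects in the list
\[
M:\ a_c,\,f_c,\,m_c;\qquad N:\ f_c,\,b_c,\,n_c;\qquad F:\ m_c,\,n_c,\,f_c.
\]
\item A \df{trader} $p$ owns the thirty \df{tokens} $a_c,b_c$. Her utility is $v$, with $e=m_1$ and $e'=n_1$.
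\item Four \df{sellers} each own one \df{product}.
\item A \df{rival} owns eleven \df{coins}. Her utility is $1$ if she holds any product of this market, and $0$ otherwise.
\end{itemize}
Each seller counts the thirty tokens and eleven coins of her market. Each buyer counts the twenty products of the economy. All utilities except those of the traders are counting or Leontief, so Lemma~\ref{lem:minor} applies. Suppose that there is a core allocation. The first three steps concern any one market.

\medskip\noindent\textit{Step 1: $p$ does not hold both $m_1$ and $n_1$.} Otherwise $F$ holds $f_1$ by individual rationality, and has utility $1$. Then $N$ lacks $f_1$ and has utility at most $2$. By exchanging endowments they obtain $2$ and $3$, respectively, and so they block.

\medskip\noindent\textit{Step 2: if $p$ does not hold $z$, then the sellers hold at most fifteen of her tokens.} It is enough to show that, for every $c$, one of $M,N,F$ holds $a_c$ or $b_c$. Suppose that this fails for some $c$. By individual rationality, the three agents then hold exactly one each of $m_c,n_c,f_c$.

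If $N$ holds $f_c$, then $M$ holds $m_c$ and $F$ holds $n_c$. Their utilities are at most $1$ and $2$, and by exchanging endowments they obtain $2$ and $3$. So they block.

Otherwise $N$ holds $n_c$ and has utility $1$, while $M$ has utility at most $2$. By Step 1, $p$ has utility at most $\max\{v(e),v(e')\}$. Give all the tokens $a_1,\dots,a_{15}$ to $M$, all the tokens $b_1,\dots,b_{15}$ to $N$, and $m_1,n_1$ to $p$. By \eqref{eq:nonmat}, the coalition $\{p,M,N\}$ blocks.

\medskip\noindent\textit{Step 3: the rival holds a product of her market.} The four sellers count $41$ objects in all, so one of them has utility at most $10$. If the rival held no product of her market, she would block with this seller by exchanging endowments.

\medskip\noindent\textit{Step 4: the allocation is blocked.} By Step 3 the buyers hold at most fifteen products, so some buyer has utility at most $3$. There are four tickets and five gatekeepers, so in some market the gatekeeper holds no ticket. She holds $z$ by individual rationality. By Step 1, the trader of this market has utility less than $v(z)$. By Step 2, the utilities of its four sellers sum to at most $15+11=26$.

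Let the buyer give her ticket to this gatekeeper, who gives $z$ to the trader. The trader's thirty tokens suffice to give each seller one more than her current utility. The sellers give their four products to the buyer. All seven agents are strictly better off, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We reduce from 3SAT, using the gates of Appendix~\ref{app:main} and Lemma~\ref{lem:minor}. The domain has a merge or a split utility as a minor. We fix one, and speak of the merge case and the split case. Two occurrences of literals in the formula are \df{opposite} if one is the negation of the other.

\paragraph{The economy.} A \df{supplier} values no object. For each occurrence $\alpha$ we create an object $o_\alpha$ as follows.
\begin{itemize}
\item In the merge case, the supplier owns two objects for each occurrence, and one object for each pair of opposite occurrences. The object $o_\alpha$ is the final output of a binary tree of merge gates, whose external inputs are all the objects associated with $\alpha$.
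\item In the split case, the supplier owns one object for each variable. It is the input of the roots of two binary trees of split gates, one for each literal of that variable. The final outputs of a literal's tree include one object $o_\alpha$ for each occurrence $\alpha$ of the literal.
\end{itemize}
At a core allocation, the objects of two opposite occurrences are never both released. In the merge case this follows from Lemma~\ref{lem:gates}(iii), since both trees would have to hold their common input. In the split case it follows from Lemma~\ref{lem:gates}(i).

For each clause $k$, add an OR tree whose inputs are the objects of the clause's three occurrences, and call its final output $r_k$. Also add a separate copy of the economy from the proof of Proposition~\ref{prop:merge} or~\ref{prop:split}, according to the case, with one change. In the merge case, $r_k$ is an additional input of the copy's OR tree. In the split case, $r_k$ is the input of a binary tree of split gates with $|R|$ final outputs, and each of the copy's $|R|$ OR trees has one of these as an additional input. The economy has polynomial size and uses a fixed finite set of utilities, up to renaming.

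\paragraph{If the core is nonempty, the formula is satisfiable.} Take a core allocation. Suppose that some $r_k$ is not released. Then the OR trees of the $k$th copy hold none of their additional inputs, and the proof of Proposition~\ref{prop:merge} or~\ref{prop:split} yields a blocking coalition, exactly as before. So every $r_k$ is released. Hence every clause has an occurrence whose object is released. No two of these occurrences are opposite, so some assignment makes them all true.

\paragraph{If the formula is satisfiable, the core is nonempty.} Start from the endowments, and let $M$ and $F$ exchange endowments in each bottleneck. Say that a split or merge gate \df{fires} when it takes its inputs and gives up its outputs, and that an OR gate fires when it does so with one input. Firing is individually rational. Given a satisfying assignment, we can fire gates so as to release $o_\alpha$ for every true occurrence $\alpha$, then every $r_k$, and then every object that a customer values. No bottleneck is involved in this. Give each customer all the objects she values, and call the resulting allocation $X$.

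Suppose that $S$ blocks $X$. The supplier and the customers have their highest possible utilities, so they are not in $S$. Order the gates so that every input is owned by the supplier, a customer or an earlier gate. Consider the first gate that contains a member of $S$. None of its inputs is in $\w(S)$, so its members in $S$ must improve using only objects that they own among themselves.

For a gate with one agent, this contradicts the individual rationality of $X$. In a bottleneck, each member of $S$ needs at least one of $m,n,f$. There are as many of these objects available as there are members, so each gets exactly one. Agent $F$ already holds her best single object, so $F\notin S$ and $f$ is unavailable. Then $M$ can get only $m$ and $N$ can get only $n$, which improves neither of them. So $X$ is in the core. \qed

\begin{thebibliography}{99}

\bibitem[Baldwin and Klemperer(2019)]{baldwin2019}
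Baldwin, E. and P. Klemperer (2019): ``Understanding preferences: `Demand types', and the existence of equilibrium with indivisibilities,'' \emph{Econometrica}, 87, 867--932.

\bibitem[Coreno and Feng(2024)]{coreno2024}
Coreno, J. and D. Feng (2024): ``Axioms for top trading cycles in multi-object reallocation,'' arXiv:2404.04822.

\bibitem[Cs\'aji and Nguyen(2026)]{csaji2026}
Cs\'aji, G. and T. Nguyen (2026): ``Core-stable kidney exchange via altruistic donors,'' arXiv:2602.10725.

\bibitem[Echenique et~al.(2024)]{echenique2024}
Echenique, F., S. Goel, and S. Lee (2024): ``Stable allocations in discrete exchange economies,'' arXiv:2202.04706.

\bibitem[Edmonds and Fulkerson(1965)]{edmonds1965}
Edmonds, J. and D.~R. Fulkerson (1965): ``Transversals and matroid partition,'' \emph{Journal of Research of the National Bureau of Standards}, 69B, 147--153.

\bibitem[Fujita et~al.(2018)]{fujita2018}
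Fujita, E., J. Lesca, A. Sonoda, T. Todo, and M. Yokoo (2018): ``A complexity approach for core-selecting exchange under conditionally lexicographic preferences,'' \emph{Journal of Artificial Intelligence Research}, 63, 515--555.

\bibitem[Gale and Shapley(1962)]{gale1962}
Gale, D. and L.~S. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

\bibitem[Gul and Stacchetti(1999)]{gul1999}
Gul, F. and E. Stacchetti (1999): ``Walrasian equilibrium with gross substitutes,'' \emph{Journal of Economic Theory}, 87, 95--124.

\bibitem[Inoue(2008)]{inoue2008}
Inoue, T. (2008): ``Indivisible commodities and the nonemptiness of the weak core,'' \emph{Journal of Mathematical Economics}, 44, 96--111.

\bibitem[Kelso and Crawford(1982)]{kelso1982}
Kelso, A.~S. and V.~P. Crawford (1982): ``Job matching, coalition formation, and gross substitutes,'' \emph{Econometrica}, 50, 1483--1504.

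\bibitem[Konishi et~al.(2001)]{konishi2001}
Konishi, H., T. Quint, and J. Wako (2001): ``On the Shapley--Scarf economy: The case of multiple types of indivisible goods,'' \emph{Journal of Mathematical Economics}, 35, 1--15.

\bibitem[Moulin(1995)]{moulin1995}
Moulin, H. (1995): \emph{Cooperative Microeconomics: A Game-Theoretic Introduction}, Princeton University Press.

\bibitem[Scarf(1967)]{scarf1967}
Scarf, H.~E. (1967): ``The core of an $N$ person game,'' \emph{Econometrica}, 35, 50--69.

\bibitem[Schaefer(1978)]{schaefer1978}
Schaefer, T.~J. (1978): ``The complexity of satisfiability problems,'' in \emph{Proceedings of the Tenth ACM Symposium on Theory of Computing}, 216--226.

\bibitem[Schrijver(2003)]{schrijver2003}
Schrijver, A. (2003): \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer.

\bibitem[Shapley and Scarf(1974)]{shapley1974}
Shapley, L. and H. Scarf (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

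\bibitem[Sikdar et~al.(2017)]{sikdar2017}
Sikdar, S., S. Adal{\i}, and L. Xia (2017): ``Mechanism design for multi-type housing markets,'' in \emph{Proceedings of the 31st AAAI Conference on Artificial Intelligence}.

\bibitem[Sikdar et~al.(2019)]{sikdar2019}
Sikdar, S., S. Adal{\i}, and L. Xia (2019): ``Mechanism design for multi-type housing markets with acceptable bundles,'' in \emph{Proceedings of the 33rd AAAI Conference on Artificial Intelligence}.

\end{thebibliography}

\end{document}
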